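\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\artanh}{artanh}

\title{\bf Inverse Scattering Method with Many Breathers.\\
{\it The exact energy needed to build a solution of the Sine-Gordon Equation from reflectionless ones.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tothova and Hud\'ak obtained the breather of the Sine-Gordon Equation from the reflectionless inverse problem with one pair of eigenvalues. We let the number of eigenvalues tend to infinity and determine every solution that can be reached with bounded energy. These solutions need not be reflectionless. For an arbitrary finite-energy solution $u$ with scattering coefficient $b$, the least limiting energy of multi-solitons converging locally to $u$ is
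\[
E(u)+\frac2\pi\int_\R\log\bigl(1+|b(i\xi)|\bigr)(1+\xi^{-2})\,d\xi .
\]
If only breathers are admitted, one adds the energies of the kink eigenvalues of odd order. We also find the eigenvalue distribution of all optimal sequences and the closure of the multi-solitons in the energy norm. No smallness, weighted decay or spectral genericity is assumed of $u$.
\end{abstract}

\tableofcontents

\section{Introduction.}

In \cite{TH}, Tothova and Hud\'ak set the scattering coefficient $b$ equal to zero, chose two eigenvalues $\zeta,-\zeta^*$, and solved the resulting linear system. The outcome is the breather of
\begin{equation}\label{SG}
u_{tt}-u_{xx}+\sin u=0 .
\end{equation}
With $N$ eigenvalues the same system gives the classical multi-solitons, made of kinks and breathers \cite{AKNS,FT}. Multiple eigenvalues are treated in \cite{ADM}.

The limit $N\to\infty$ is best understood for the Korteweg--de Vries equation. Marchenko \cite{Mar}, building on work of Lundina, described the local limits of multi-solitons whose spectra have a common lower bound. Gesztesy, Karwowski and Zhao \cite{GKZ} constructed limits with prescribed eigenvalues. Hryniv, Melnyk and Mykytyuk \cite{HMM} described all integrable reflectionless potentials. All these limits are again reflectionless. For nonlinear Schr\"odinger equations there are the compactness theorem of \cite{LM} and the solutions of infinite order of \cite{BLM}. For the Sine-Gordon Equation, particular limits, the kink gases, are studied in \cite{ZWY}.

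The aim of this paper is to find all limits of multi-solitons of \eqref{SG} with bounded energy
\[
E(u)=\int_\R\Bigl(\tfrac12u_t^2+\tfrac12u_x^2+1-\cos u\Bigr)dx .
\]
We show that a finite-energy solution $u$ is such a limit exactly when
\begin{equation}\label{Delta}
\Delta(u)=\frac2\pi\int_\R\log\bigl(1+|b(i\xi)|\bigr)(1+\xi^{-2})\,d\xi
\end{equation}
is finite, and that the least limiting energy is $E(u)+\Delta(u)$. Here $b$ is written in the variable $s=-2i\zeta$, so the continuous spectrum is $s=i\xi$. Thus radiation can be assembled from breathers, and $\Delta(u)$ is the energy that must be lost to spatial infinity in doing so. To our knowledge neither this description nor the formula has appeared before.

Section 2 contains the derivation and ends with the theorem, two corollaries and examples. Section 3 is a short discussion.

\section{Sine-Gordon Equation and the Limits of its Breather Solutions.}

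We use the standard fact that data of finite energy determine a unique global solution of \eqref{SG}, and that $E$ is conserved. The limits $u(\pm\infty,t)$ lie in $2\pi\mathbb Z$.

\paragraph{The linear problem.}
Put $w=u_x+u_t$, $k=(s+s^{-1})/4$, $\ell=(s-s^{-1})/4$, and
\[
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad
R(\alpha)=e^{\alpha J},\quad
S(u)=R(\tfrac u2)\sigma_3R(-\tfrac u2).
\]
Equation \eqref{SG} is the compatibility condition of $\psi_x=U\psi$, $\psi_t=V\psi$, where
\begin{equation}\label{UV}
U=\frac s4\sigma_3+\frac w4J+\frac{S(u)}{4s},\qquad
V=\frac s4\sigma_3+\frac w4J-\frac{S(u)}{4s}.
\end{equation}
At $t=0$ let $\Phi(x,s)$ solve $\Phi_x=U\Phi$ with $\Phi(0,s)=I$. It is holomorphic for $s\neq0$, has determinant $1$, and is unitary for imaginary $s$. Moreover
\begin{equation}\label{Phi}
\Phi(x,-s)=\Phi(x,s)^{-T},\qquad \|\Phi(x,s)\|\le e^{|x|(|s|+1/|s|)/4}.
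\end{equation}
The solutions of
\begin{equation}\label{Feq}
F_x=UF-kF\sigma_3
\end{equation}
are $F(x,s)=\Phi(x,s)F(0,s)e^{-kx\sigma_3}$.

\paragraph{The energy of a Schur function.}
Let $\Pi=\{\re s>0\}$. A scalar or matrix function is {\it Schur} if it is holomorphic in $\Pi$ with norm at most $1$. It is {\it real} if it is real for $s>0$. A scalar Schur function $f\not\equiv0$ with zeros $s_j$ has the unique representation
\[
-\log|f(s)|=\sum_j\log\Bigl|\frac{s+\bar s_j}{s-s_j}\Bigr|
+\frac1\pi\int_\R\frac{\re s\,d\mu(\xi)}{|s-i\xi|^2}+c\re s .
\]
Here $c\ge0$, $\mu\ge0$, and the absolutely continuous part of $\mu$ is $-\log|f(i\xi)|\,d\xi$. Define
\[
D_\infty(f)=\sup_{s>0}s(1-|f(s)|),\qquad D_0(f)=\sup_{s>0}\frac{1-|f(s)|}s,\qquad
\cE(f)=2D_\infty(f)+2D_0(f).
\]
These are lower semicontinuous under locally uniform convergence. We need two classical facts.
\begin{itemize}
\item (Julia--Carath\'eodory \cite{Sar}.) The two suprema equal the limits as $s\to+\infty$ and $s\to0+$. In particular $\cE(fg)=\cE(f)+\cE(g)$. If $\cE(f)<\infty$, the limits $f(\infty)$ and $f(0)$ along the positive axis exist and have modulus $1$. If also $f$ is real and $f(\infty)=1$, then $1-f(s)\le D_\infty(f)/s$ for $s>0$.
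\item (Ahern--Clark \cite{AC}.) We have $\cE(f)<\infty$ if and only if $c=0$ and the measure
\begin{equation}\label{nu}
\nu_f=\sum_j4\re(s_j+s_j^{-1})\,\delta_{s_j}+\frac2\pi(1+\xi^{-2})\,d\mu(\xi)
\end{equation}
on $\Pi\cup i\R$ is finite. In that case $\cE(f)$ is its total mass.
\end{itemize}

\paragraph{Jost solutions.}
The next lemma contains the trace identity of \cite{FT}. We give a proof because only finite energy is assumed.

\begin{lemma}\label{jost}
For data of finite energy and $s\in\Pi$, equation \eqref{Feq} has a unique solution $M=(m_-,m_+)$ with $m_-\to e_1$ as $x\to-\infty$ and $m_+\to e_2$ as $x\to+\infty$. Its columns are real Schur functions of $s$, and $|m_\pm(x,i\xi)|=1$ for almost every $\xi$. The matrix $M(x,s)$ tends to $I$ as $s\to+\infty$ and has a limit as $s\to0+$. The function $a=\det M$ does not depend on $x$, and $\cE(a)=E(u)$.
\end{lemma}

\begin{proof}
Put $p=U_{21}$, $q=U_{12}$, $g=(\cos u-1)/(4s)$ and $\kappa=\re k>0$. Then $p,q\in L^2$ and $g\in L^1\cap L^2$. We look for
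\[
m_-=\binom1\rho\exp\int_{-\infty}^x(g+q\rho)\,dy,\qquad
\rho=K*(p-2g\rho-q\rho^2),\qquad K(x)=e^{-2kx}1_{x>0}.
\]
We have $\|K\|_1=(2\kappa)^{-1}$ and $\|K\|_2=(4\kappa)^{-1/2}$. So the equation for $\rho$ is a contraction on the unit ball of $L^\infty(-\infty,-L)$ for large $L$, locally uniformly in $s$. By Young's inequality $\rho\in L^2$ there, and $\rho(-\infty)=0$. The linear equation continues $m_-$ to all $x$. The column $m_+$ is constructed in the same way. Two solutions of $\psi_x=U\psi$ that vanish at the same infinity have zero Wronskian, which gives uniqueness.

The Hermitian part of $U$ has norm at most $\kappa$. Hence $|m_-|$ is nonincreasing in $x$, $|m_+|$ is nondecreasing, and both are at most $1$. Since $\Phi(x,i\xi)$ is unitary, $|m_-(x,i\xi)|$ does not depend on $x$. Its Poisson average at $s=1$ is at least $|m_-(x,1)|$, which tends to $1$ as $x\to-\infty$. So $|m_-(x,i\xi)|=1$ almost everywhere, and likewise for $m_+$.

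For large $s>0$ the contraction works on the whole line, and $\|\rho\|_\infty\to0$ as $s\to+\infty$. Since $2kK$ is an approximate identity, $s\rho\to w/2$ in $L^2$. Therefore $m_-\to e_1$, and similarly $m_+\to e_2$. Evaluating $a$ at $x=+\infty$ gives $a=\exp\int_\R(g+q\rho)$, and so
\[
D_\infty(a)=\lim_{s\to+\infty}(-s\log a)=\int_\R\Bigl(\frac{(u_t+u_x)^2}8+\frac{1-\cos u}4\Bigr)dx .
\]
The substitution $\psi=R(u/2)\varphi$ turns the problem for $(u,u_t,s)$ into the problem for $(-u,u_t,1/s)$. Thus
\begin{equation}\label{sym}
M(x,s;u,u_t)=R(u/2)\,M(x,1/s;-u,u_t)\diag(\epsilon_-,\epsilon_+),
\end{equation}
where $\epsilon_\pm=\cos\frac12u(\pm\infty)$. This gives the limit at $s=0$, and it gives the same formula for $D_0(a)$ with $u_t-u_x$ in place of $u_t+u_x$. Adding the two formulas yields $\cE(a)=E(u)$.
\end{proof}

For almost every $\xi$ we set
\[
|b(i\xi)|=|\langle m_-,m_+\rangle|=(1-|a(i\xi)|^2)^{1/2}.
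\]
For rapidly decaying data this is the modulus of the usual coefficient $b$. It defines $\Delta(u)\in[0,\infty]$ by \eqref{Delta}.

\paragraph{The reflectionless system.}
Let $\cR$ be the set of real rational $2\times2$ Schur functions that are unitary on $i\R$ and equal $I$ at infinity. They satisfy $F(-s)=F(s)^{-T}$. By the realization theorem for such functions \cite{AG,AV}, they are exactly the functions
\begin{equation}\label{real}
F(s)=I-C^T\Gamma^{-1}(s+A)^{-1}C,\qquad A\Gamma+\Gamma A^T=CC^T .
\end{equation}
Here $A$ is a real $N\times N$ matrix with eigenvalues $s_j\in\Pi$, the matrix $C=(c_1,c_2)$ is real and $N\times2$, and $\Gamma>0$. Such pairs $(A,C)$ form an open set. A similarity leaves $F$ unchanged and can make $\Gamma=I$. We have
\[
\det F=\prod_j\frac{s-s_j}{s+s_j},\qquad \cE(\det F)=4\tr(A+A^{-1}).
\]
If $A^Ty_j=s_jy_j$, then $v_j=C^Ty_j$ satisfies $F(s_j)v_j=0$. Call $F$ {\it generic} if the $s_j$ are simple and both components of each $v_j$ are nonzero. This means that the discriminant of $A$ and the determinants $\det(c_i,Ac_i,\dots,A^{N-1}c_i)$, $i=1,2$, are nonzero. So it can be achieved by an arbitrarily small change of $(A,C)$.

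Let $F$ be generic and put $\theta(s)=kx+\ell t$. Define $F(x,t;s)\in\cR$ by replacing $C$ in \eqref{real} by $(e^{\theta(A)}c_1,e^{-\theta(A)}c_2)$. Then
\begin{equation}\label{system}
F(x,t;s_j)\,e^{\theta(s_j)\sigma_3}v_j=0,\qquad j=1,\dots,N .
\end{equation}
This is the reflectionless linear system. The case $N=2$, $s_2=\bar s_1$ is the one solved in \cite{TH}.

We recall the dressing argument of Zakharov and Shabat \cite{ZS}, because its formulas are needed below. Write
\[
F=I-\Lambda/s+O(s^{-2})\quad\text{at }\infty,\qquad
F=F_0\bigl(I-s\Lambda_0+O(s^2)\bigr)\quad\text{at }0 .
\]
The matrix $F_0$ is orthogonal, so $F_0=\pm R(u/2)\diag(1,\epsilon)$ with $\epsilon=(-1)^N$. This defines a smooth function $u(x,t)$ up to a constant in $2\pi\mathbb Z$. The matrix $\Lambda=C^T\Gamma^{-1}C$ is nonnegative, with trace $D_\infty(\det F)$. The matrix $\Lambda_0$ is the corresponding coefficient of $F_0^TF(1/s)\in\cR$. Hence it is nonnegative, with trace $D_0(\det F)$.

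Put $\Psi=Fe^{\theta\sigma_3}$. By \eqref{system}, $\Psi_x\Psi^{-1}$ and $\Psi_t\Psi^{-1}$ are regular at each $s_j$, and by symmetry at each $-s_j$. They are therefore rational, with at most simple poles at $0$ and $\infty$. Expanding their sum and their difference at these two points shows that they are the matrices \eqref{UV}, and that
\begin{equation}\label{grad}
u_x+u_t=-2\Lambda_{12},\qquad u_x-u_t=2\epsilon(\Lambda_0)_{12}.
\end{equation}
So $u$ solves \eqref{SG}. We call it a {\it multi-soliton}, and a {\it multi-breather} if no $s_j$ is real.

In the eigenbasis of $A$, formula \eqref{real} expresses $F$ as a smooth function of the lines spanned by the $v_j$. In \eqref{system} these lines tend exponentially to the line of $e_2$ as $x\to-\infty$, and to that of $e_1$ as $x\to+\infty$. So $F$ tends exponentially to $\diag(1,\det F)$ and to $\diag(\det F,1)$ respectively. It follows that $u$ has finite energy and that $M=F(\cdot,0;\cdot)$. Lemma \ref{jost} and \eqref{grad} now give
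\begin{equation}\label{lip}
a=\det F,\qquad b=0,\qquad E(u)=4\sum_j(s_j+s_j^{-1}),\qquad |u_x|+|u_t|\le\tfrac12E(u).
\end{equation}

\paragraph{Passage to the limit.}
From now on $u_n$ denotes a sequence of multi-solitons, $F_n(x,t;s)$ their matrices, and $a_n=\det F_n$.

\begin{lemma}\label{compact}
Suppose that $E(u_n)$ and $u_n(0,0)$ are bounded. Along a subsequence, $u_n\to u$ and $F_n\to F$ locally uniformly, and the following hold.
\begin{enumerate}
\item[(i)] The limit $u$ is a finite-energy solution, and $F(x,0;s)=M(x,s)\diag(d_-(s),d_+(s))$ with real Schur functions $d_\pm$.
\item[(ii)] The function $f=\lim a_n=ad_-d_+$ satisfies $f(\infty)=1$ and $\cE(f)\le\liminf E(u_n)$.
\item[(iii)] If $E(u_n)\to\cE(f)$, then $u_n\to u$ in $C^1_{\rm loc}(\R^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{lip} the $u_n$ are uniformly Lipschitz. The $F_n$ have norm at most $1$. By \eqref{Feq} and its analogue in $t$, they are uniformly Lipschitz in $(x,t)$, locally uniformly in $s$. This gives the subsequence.

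By \eqref{SG}, the functions $\partial_tu_n(\cdot,t)$ are weakly equicontinuous in $t$. So both first derivatives of $u_n$ converge weak-$*$ in $L^\infty(\R)$ at each time. Thus $u$ is a solution of finite energy, and $F(x,0;s)$ solves \eqref{Feq} for it. The first column of $F$, multiplied by $e^{kx}$, is a solution of $\psi_x=U\psi$ that vanishes at $-\infty$. Hence this column is $d_-m_-$. Letting $x\to-\infty$ shows that $d_-$ is a real Schur function. The second column is treated in the same way. This proves (i).

Part (ii) follows from $1-a_n(s)\le D_\infty(a_n)/s$ and lower semicontinuity.

For (iii) we first prove an estimate for an arbitrary $F\in\cR$. Take $\Gamma=I$ in \eqref{real}, so that $A+A^T\ge0$. For $s>0$ put $T=A(s+A)^{-1}$ and $D=\tr\Lambda=\|C\|_{HS}^2$. Then $\Lambda-s(I-F(s))=C^TTC$. If $y=(s+A)z$ is real, then
\[
\langle Ty,y\rangle=s\langle Az,z\rangle+|Az|^2\ge|Ty|^2 .
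\]
Hence $\|C^TTC\|^2\le D\tr(C^TTC)$. We also have $\tr(I-F)=1-\det F+\det(I-F)$ and $\|I-F(s)\|\le D/s$. Therefore
\begin{equation}\label{tail}
\|\Lambda-s(I-F(s))\|^2\le D\Bigl(D-s\bigl(1-\det F(s)\bigr)+\frac{D^2}s\Bigr).
\end{equation}

Now assume $E(u_n)\to\cE(f)$. Both $D_\infty$ and $D_0$ are lower semicontinuous, and their sum converges. So $D_\infty(a_n)\to D_\infty(f)$ and $D_0(a_n)\to D_0(f)$. Apply \eqref{tail} to $F_n(x,t;\cdot)$. The right side does not depend on $(x,t)$, and it tends to $0$ when first $n\to\infty$ and then $s\to+\infty$. So the matrices $\Lambda$ of the $F_n$ form a locally uniform Cauchy sequence.

Along a further subsequence the signs in $F_n(x,t;0)$ are constant, so these matrices converge locally uniformly. The same argument for $F_n(x,t;0)^TF_n(x,t;1/s)$ then shows that the matrices $\Lambda_0$ converge. By \eqref{grad} the derivatives of $u_n$ converge locally uniformly. Their limit is the gradient of $u$, whichever further subsequence was taken.
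\end{proof}

\paragraph{Construction of the approximating sequence.}
Carath\'eodory's theorem approximates a Schur function by finite Blaschke products. We need a real matrix version in which no energy is lost.

\begin{lemma}\label{approx}
Let $F$ be a real $2\times2$ Schur function that tends to $I$ as $s\to+\infty$, has a limit as $s\to0+$, and satisfies $\cE(\det F)<\infty$. Then there are generic $F_n\in\cR$ with $F_n\to F$ locally uniformly and $\cE(\det F_n)\to\cE(\det F)$. If $\det F\ge0$ on $(0,\infty)$, the $\det F_n$ can be chosen without real zeros.
\end{lemma}

\begin{proof}
{\it Removal of real zeros.} Since $|\det F|\to1$ at both ends of $(0,\infty)$, there are finitely many zeros on this half-line. Let $\sigma$ be one of them, and let $v$ be a real unit vector with $F(\sigma)v=0$. The Blaschke--Potapov factor $B=I-2\sigma vv^T/(s+\sigma)$ lies in $\cR$. The function $FB^{-1}$ is holomorphic in $\Pi$, and it is Schur by the maximum principle.

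Repeating this gives $F=GH$. Here $H\in\cR$, all zeros of $\det H$ are real, and $G$ satisfies the hypotheses of the lemma with $\det G>0$ on $(0,\infty)$. The limit $G(0)$ is a real contraction with determinant $1$, hence a rotation.

{\it Approximation of $G$.} Choose a rotation $Q$ such that $I-Q$ and $I-QG(0)$ are invertible. By the maximum principle $I-QG$ is invertible throughout $\Pi$. The function $Z=(I+QG)(I-QG)^{-1}$ satisfies
\[
Z+Z^*=2(I-QG)^{-*}(I-G^*G)(I-QG)^{-1},\qquad 0\le I-G^*G\le(1-|\det G|^2)I .
\]
On the positive axis, therefore, $Z+Z^*$ is $O(1/s)$ at infinity and $O(s)$ at zero. The Herglotz representation of $Z$ then has the form
\[
Z(s)=Z(\infty)+\int_\R\frac{d\tau(\xi)}{s-i\xi},\qquad \int_\R(1+\xi^{-2})\tr d\tau<\infty .
\]
Here $Z(\infty)$ is real and skew, and $\tau$ is a nonnegative matrix measure with $d\tau(-\xi)=\overline{d\tau(\xi)}$.

Choose nonnegative measures $\tau_n$ with the same symmetry and with finite support in $\R\setminus\{0\}$, such that $(1+\xi^{-2})d\tau_n\to(1+\xi^{-2})d\tau$ against all bounded continuous functions. Define $Z_n$ by the same formula with $\tau_n$ in place of $\tau$. Then
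\[
G_n=Q^T(Z_n-I)(Z_n+I)^{-1}
\]
belongs to $\cR$ and converges to $G$. On the positive axis, dominated convergence gives
\begin{align*}
Z(s)&=Z(\infty)+s^{-1}\tau(\R)+o(s^{-1}) &&(s\to+\infty),\\
Z(s)&=Z(\infty)+i\int\xi^{-1}d\tau+s\int\xi^{-2}d\tau+o(s) &&(s\to0+).
\end{align*}
The corresponding coefficients for $Z_n$ converge to these. Since $\det G$ is a smooth function of $Z$, we obtain $\cE(\det G_n)\to\cE(\det G)$. Sufficiently small generic perturbations of $G_nH$ now prove the first assertion.

{\it Absence of real zeros.} A real zero $\sigma$ of $\det G_n$ contributes $4(\sigma+\sigma^{-1})$ to $\cE(\det G_n)$. So it lies in a fixed compact subset of $(0,\infty)$. On that set $\det G_n\to\det G>0$, so for large $n$ there is no such zero.

If $\det F\ge0$ on $(0,\infty)$, all zeros of $\det H$ have even order. Realize $H$ with an upper triangular $A$ whose equal eigenvalues are adjacent. Replace each diagonal block $\bigl(\begin{smallmatrix}\sigma&\beta\\0&\sigma\end{smallmatrix}\bigr)$ by a nearby block $\bigl(\begin{smallmatrix}\sigma&\beta'\\\delta&\sigma\end{smallmatrix}\bigr)$ with $\beta'\delta<0$. This gives $H_n\to H$ in $\cR$, with convergent energies and with no real eigenvalues. Small generic perturbations of $G_nH_n$ keep both properties.
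\end{proof}

To identify the limit we use an argument of Borg--Marchenko type, in the manner of \cite{Ben}.

\begin{lemma}\label{unique}
Let $F$ and $\tilde F$ solve \eqref{Feq} for two sets of finite-energy data, and let both be bounded on $\R\times\Pi$. Suppose that $F(0,s)=\tilde F(0,s)$, and that $|\det F|\to1$ as $s\to0+$ and as $s\to+\infty$. Then the data coincide, up to a constant in $2\pi\mathbb Z$.
\end{lemma}

\begin{proof}
Fix $x$ and put $W=\tilde\Phi\Phi^{-1}$. This function is holomorphic for $s\ne0$ and unitary on the imaginary axis. Where $\det F\neq0$ we have $W=\tilde FF^{-1}$, so $W$ is bounded for $s>0$. By \eqref{Phi} it is also bounded for $s<0$, and it grows at most exponentially in $|s|+1/|s|$.

The Phragm\'en--Lindel\"of theorem in the four quadrants shows that $W$ is bounded. Hence $W$ is independent of $s$, and it is real and orthogonal. In the identity $\tilde U=W_xW^{-1}+WUW^{-1}$, the coefficient of $s$ shows that $W$ is diagonal. Since $W$ is continuous in $x$ and equals $I$ at $x=0$, we get $W=I$. So $\tilde U=U$, which gives $S(\tilde u)=S(u)$ and $\tilde w=w$.
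\end{proof}

\paragraph{The result.}
When $\Delta(u)<\infty$, define
\[
d(s)=\exp\Bigl(-\frac1{2\pi}\int_\R\frac{\log(1+|b(i\xi)|)}{s-i\xi}\,d\xi\Bigr),\qquad a_*=ad^2 .
\]
The function $d$ is a real Schur function with bounded inverse. It is positive on $(0,\infty)$, and $d(\infty)=1$. On the imaginary axis $|d|^2=(1+|b|)^{-1}$. By \eqref{nu} and Lemma \ref{jost},
\[
\cE(a_*)=E(u)+\Delta(u).
\]
Let $\mathcal H$ be the set of real scalar Schur functions $h$ with $\cE(h)<\infty$ and $h(\infty)=1$.

\begin{theorem}
Let $u$ be any finite-energy solution of \eqref{SG}.
\begin{enumerate}
\item[(a)] If multi-solitons $u_n$ of bounded energy converge to $u$ as distributions on $\R^2$, then $\Delta(u)<\infty$. If also $a_n$ converges locally uniformly, as it does along a subsequence, its limit is $a_*h$ with $h\in\mathcal H$, and
\[
\liminf E(u_n)\ge E(u)+\Delta(u)+\cE(h).
\]
\item[(b)] Conversely, let $\Delta(u)<\infty$ and $h\in\mathcal H$. Then there are multi-solitons with
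\[
u_n\to u\ \text{ in }C^1_{\rm loc}(\R^2),\qquad a_n\to a_*h,\qquad E(u_n)\to E(u)+\Delta(u)+\cE(h).
\]
They can be chosen to be multi-breathers if and only if $ah\ge0$ on $(0,\infty)$.
\item[(c)] The least limiting energy of multi-solitons converging to $u$ is $E(u)+\Delta(u)$. For multi-breathers it is
\[
E(u)+\Delta(u)+\sum_\sigma4(\sigma+\sigma^{-1}),
\]
where $\sigma$ runs over the zeros of $a$ of odd order on $(0,\infty)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) By \eqref{lip} the convergence is locally uniform, so Lemma \ref{compact} applies. The matrix $F=M\diag(d_-,d_+)$ is a Schur function. The columns of $M$ are unit vectors almost everywhere on $i\R$. So the inequality $\det(I-F^*F)\ge0$ gives
\[
|d_-d_+|^2|b|^2\le(1-|d_-|^2)(1-|d_+|^2)\le(1-|d_-d_+|)^2 .
\]
That is,
\begin{equation}\label{key}
|d_-d_+|\le\frac1{1+|b|}\qquad\text{almost everywhere on } i\R .
\end{equation}
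By \eqref{nu} and Lemma \ref{compact}(ii), $\Delta(u)\le\cE(d_-d_+)<\infty$. The function $h=d_-d_+/d^2$ is bounded, and by \eqref{key} it is Schur. Now $\lim a_n=a_*h$, and Lemma \ref{compact}(ii) gives $h\in\mathcal H$ and the stated inequality.

(b) Put
\[
F(x,s)=d(s)M(x,s)\diag(h(s),1).
\]
On $i\R$ the eigenvalues of $M^*M$ are $1\pm|b|$, so $\|dM\|\le1$ there. Thus $F(x,\cdot)$ is a real Schur function with determinant $a_*h$. By Lemma \ref{jost}, the function $F(0,\cdot)$ satisfies the hypotheses of Lemma \ref{approx}.

Let $u_n$ be the multi-solitons generated by the resulting generic functions, normalized by $0\le u_n(0,0)<2\pi$. Then $a_n\to a_*h$ and $E(u_n)\to\cE(a_*h)$. By Lemma \ref{compact}, a subsequence converges in $C^1_{\rm loc}$ to a finite-energy solution $\tilde u$. Its limit matrix equals $F(0,s)$ at $x=t=0$. By Lemma \ref{unique} and uniqueness for the Cauchy problem, $u-\tilde u$ is a constant in $2\pi\mathbb Z$. We add this constant to the $u_n$.

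If $ah\ge0$ on $(0,\infty)$, Lemma \ref{approx} supplies multi-breathers. Conversely, multi-breathers have $a_n>0$ on $(0,\infty)$, which forces $ah\ge0$ there.

(c) For multi-solitons, use (a) and take $h=1$ in (b). For multi-breathers, the condition $ah\ge0$ forces $h$ to vanish at every real zero $\sigma$ of $a$ of odd order. Then \eqref{nu} gives $\cE(h)\ge\sum4(\sigma+\sigma^{-1})$. The choice $h=\prod(s-\sigma)/(s+\sigma)$ has $ah\ge0$ and attains this bound.
\end{proof}

By Lemma \ref{compact}(i), every distributional limit of multi-solitons with bounded energy is a finite-energy solution. So the theorem describes all such limits.

\begin{corollary}
Finite-energy data are a limit of multi-soliton data in the norm of $H^1\times L^2$ if and only if $b=0$ almost everywhere.
\end{corollary}

\begin{proof}
Convergence in norm gives $E(u_n)\to E(u)$. It also gives $u_n\to u$ locally uniformly, by Lemma \ref{compact} and uniqueness for the Cauchy problem. So $\Delta(u)=0$ by (a).

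Conversely, if $b=0$, part (b) gives $u_n\to u$ in $C^1_{\rm loc}$ with $E(u_n)\to E(u)$. For large $L$ and $n$, the energy of $u_n$ outside $[-L,L]$ is then as small as we please. On each of the two half-lines $u_n$ stays near the same multiple of $2\pi$ as $u$. There the energy controls the $H^1\times L^2$ distance to that constant.
\end{proof}

\begin{corollary}
Let $u_n\to u$ as distributions, with $E(u_n)\to E(u)+\Delta(u)<\infty$. Then the convergence holds in $C^1_{\rm loc}$. Moreover the eigenvalues $s_{n,j}$ of $u_n$ satisfy
\[
\sum_j4\re(s_{n,j}+s_{n,j}^{-1})\,\delta_{s_{n,j}}\longrightarrow\nu_{a_*}\qquad\text{weakly}.
\]
The measure $\nu_{a_*}$ has the same singular part as $\nu_a$. Its absolutely continuous part on $i\R$ is
\[
\frac2\pi\artanh|b(i\xi)|\,(1+\xi^{-2})\,d\xi .
\]
\end{corollary}

\begin{proof}
In (a) we must have $\cE(h)=0$, so $h=1$. Hence $a_n\to a_*$, and Lemma \ref{compact}(iii) applies.

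If $\cE(f)<\infty$, then $-\log|f(s)|=\int P(s,z)\,d\nu_f(z)$, where
\[
P(s,z)=\frac{\log|(s+\bar z)/(s-z)|}{4\re(z+z^{-1})}.
\]
After integration against a test function in $s$, this kernel extends continuously to $z\in\overline\Pi\cup\{\infty\}$ and vanishes at $z=0,\infty$. So every weak limit point of $\nu_{a_n}$ represents $-\log|a_*|$. By uniqueness of the representation, it equals $\nu_{a_*}$ away from $0$ and $\infty$. The total masses converge to $\cE(a_*)$, so no mass is left at these two points. Finally, $\log\bigl((1+|b|)/|a|\bigr)=\artanh|b|$.
\end{proof}

\paragraph{Examples.}
First, $\Delta(u)<\infty$ for all data in $C_c^\infty$. Take $s=i\xi$ with $|\xi|$ large, and use the notation of Lemma \ref{jost}. The compactly supported function $\rho=p/(2k)-p_x/(2k)^2$ solves
\[
\rho_x=p-2(k+g)\rho-q\rho^2
\]
up to an error $O(\xi^{-2})$. Since the evolution in $x$ is unitary, the second component of $m_-$ is $O(\xi^{-2})$ to the right of the support. So $|b|=O(\xi^{-2})$ at infinity, and by \eqref{sym} also $|b|=O(\xi^2)$ at zero. On the other hand, part (b) shows that $\Delta(u)=\infty$ for every finite-energy solution that is not $C^1$.

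For an explicit case take
\[
u(x,0)=0,\qquad u_t(x,0)=4\gamma\sech x,\qquad\gamma>0 .
\]
Then $E(u)=16\gamma^2$ and $U=k\sigma_3+\gamma\sech x\,J$. This is the problem solved by Satsuma and Yajima \cite{SY}. Its eigenvalues are the positive numbers $k=\gamma+\frac12-j$, $j=1,2,\dots$, and
\[
|b(i\xi)|=|\sin\pi\gamma|\sech y,\qquad y=\pi(\xi-\xi^{-1})/4 .
\]
For $0\le\alpha\le\pi/2$ we have $\int_\R\log(1+\cos\alpha\sech y)\,dy=\pi^2/4-\alpha^2$, as differentiation in $\alpha$ shows. Writing $\{\gamma\}$ for the fractional part of $\gamma$, we obtain
\[
\Delta(u)=\frac{16}{\pi^2}\int_\R\log\bigl(1+|\sin\pi\gamma|\sech y\bigr)dy=16\{\gamma\}(1-\{\gamma\}).
\]
So $E(u)+\Delta(u)$ is the piecewise linear interpolant of $16\gamma^2$ between the integers.

For $0<\gamma<1$ there is no real eigenvalue, because $k\ge\frac12$ for $s>0$. In this range $u$ is a limit of multi-breathers whose energies tend to $16\gamma$, and no smaller value is possible. This includes $\gamma<\frac12$, where $u$ has no eigenvalue at all.

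\section{Discussion.}

The linear system of \cite{TH} contains only discrete eigenvalues. Nevertheless, its solutions of bounded energy accumulate at every solution with $\Delta(u)<\infty$, and at no others. This differs from the closure theorems \cite{Mar,GKZ,HMM} for the self-adjoint Schr\"odinger operator. Here non-real eigenvalues can approach every point of the continuous spectrum, and Corollary 2 gives the density with which they do so in an optimal sequence.

The constant is exact because both bounds come from one fact: on the continuous spectrum the Jost matrix of $u$ has norm $(1+|b|)^{1/2}$, while that of a multi-soliton has norm $1$. The factors $d_\pm$ must make up the difference, and their energy is lost to spatial infinity. For weak radiation this loss is of first order in $|b|$, although the energy of the radiation itself is of second order.

The proof gives no rate of convergence in terms of the number of breathers. It also leaves open a description of the class $\Delta(u)<\infty$ directly in terms of the initial data.

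\end{document}
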